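\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}}
\newcommand{\vl}{{\bigcirc}}
\newcommand{\heading}[1]{\section*{\hfill\normalsize\boldmath #1\hfill\mbox{}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\begin{document}

\begin{center}
{\large\bf AN ELEMENTARY PROOF OF THE CHARACTERIZATION\\[1mm]
OF TRACES OF TENSOR REPRESENTATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\noindent
{\small{\bf Abstract.}
Schrijver proved that, over an algebraically closed field of characteristic~0,
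the traces (partition functions) of tensor representations of diagrams are the
multiplicative functions that annihilate an antisymmetrizer, and that a trace
determines a unique strongly nondegenerate representation.

We give a short proof of both statements, for any finite or infinite set of
vertex types. It needs no invariant theory and no theory of algebraic groups,
only Hilbert's basis theorem and Nullstellensatz. We adjoin a generic basis to
the diagrams and read off the representation by Cramer's rule. The proof also
shows that every nondegenerate representation is strongly nondegenerate.}

\section{Introduction}

We give a new proof of the two theorems of Schrijver [8] on traces of tensor
representations, which extend work of Szegedy [9] and of Draisma, Gijswijt,
Lov\'asz, Regts, and Schrijver [4] on vertex models. The proof in [8] uses the
first and second fundamental theorems for $\GL(V)$, the Reynolds operator, and
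the theory of closed orbits and their dimensions. Derksen and Makam [3] derived
the first theorem from an embedding theorem for wheeled PROPs. Cai and Young [1]
proved a uniqueness theorem close to the second, using the description in [3] of
nondegenerate algebras of tensors as invariants of reductive groups. (For
Tannakian approaches to related questions, see Meir [6] and Whistler [10].) In
the proof below, $\GL(V)$ plays no role.

\heading{Diagrams and webs}

Let $\F$ be an algebraically closed field of characteristic 0, and write
$[n]:=\{1,\ldots,n\}$. Fix a set $T$ of {\em types}, possibly infinite, with
functions $\iota,o:T\to\Z_+$. A {\em diagram} is a finite directed graph in which
each vertex $v$ has a type $\tau(v)\in T$, its entering edges form an ordered
list $\din(v)$ of length $\iota(\tau(v))$, and its leaving edges form an ordered
list $\dout(v)$ of length $o(\tau(v))$. We admit loops, parallel edges, and
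vertexless directed loops $\vl$, which count as edges. Let $\GG$ be the set of
diagrams, taken up to isomorphism.

A {\em $k,l$-web} is defined in the same way, except that it also has $k$
{\em roots}, labeled $1,\ldots,k$, and $l$ {\em sinks}, labeled $1,\ldots,l$.
These are untyped vertices of degree 1, whose edge leaves the root or enters the
sink. To {\em join} a sink and a root is to delete both and merge their edges
(this may create a $\vl$). For a $k,l$-web $W$ and an $l,k$-web $X$, the diagram
$W\cdot X$ is obtained by joining each root and sink of $W$ to the equally
labeled sink and root of $X$. For $k=l=0$ this is disjoint union.

A {\em quantum $k,l$-web} is a formal linear combination of $k,l$-webs, and all
operations extend linearly. (In [8] different $k,l$ may be mixed. This makes no
difference, as the conditions below apply to each $k,l$ separately.) A function
$f:\GG\to\F$ {\em annihilates} a quantum $k,l$-web $\omega$ if
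$f(\omega\cdot X)=0$ for all $l,k$-webs $X$. It is {\em multiplicative} if
$f(\emptyset)=1$ and $f(G\cdot H)=f(G)f(H)$ for $G,H\in\GG$. For $\pi\in S_k$, let
$L_\pi$ be the web with one edge from root $r$ to sink $\pi(r)$ for each
$r\in[k]$, and put
\[
\Delta_k:=\sum_{\pi\in S_k}\sgn(\pi)L_\pi .
\]

\heading{Tensor representations and their traces}

Let $V$ be an $n$-dimensional linear space, with basis $b_1,\ldots,b_n$ and dual
basis $b_1^*,\ldots,b_n^*$. We view a tensor
$a\in V^{*\otimes k}\otimes V^{\otimes l}$ as a multilinear function of $k$
vectors and $l$ covectors, with coefficients
$a_I^J:=a(b_{I_1},\ldots,b_{I_k},b^*_{J_1},\ldots,b^*_{J_l})$ for $I\in[n]^k$ and
$J\in[n]^l$. A {\em tensor representation} $R$ of {\em dimension} $n$ consists of
a tensor $R(t)\in V^{*\otimes\iota(t)}\otimes V^{\otimes o(t)}$ for each $t\in T$.
It assigns to each $k,l$-web $W$ the tensor $\hat p_R(W)$ with coefficients
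\begin{equation}\label{state}
\hat p_R(W)_I^J:=\sum_{\kappa}\prod_{v}
R(\tau(v))_{\kappa(\din(v))}^{\kappa(\dout(v))}.
\end{equation}
Here $v$ runs over the typed vertices, and $\kappa$ runs over the colorings
$E(W)\to[n]$ in which the edge at each root $r$ has color $I_r$ and the edge at
each sink $s$ has color $J_s$. The restriction $p_R:\GG\to\F$ of $\hat p_R$ is the
{\em trace} of $R$. Directly from \eqref{state}, $p_R(\vl)=n$ and
\begin{equation}\label{glue}
p_R(W\cdot X)=\sum_{I,J}\hat p_R(W)_I^J\,\hat p_R(X)_J^I .
\end{equation}

\begin{theorem}[{[8]}]\label{one}
A function $f:\GG\to\F$ is the trace of a tensor representation of dimension at
most $n$ if and only if it is multiplicative and annihilates $\Delta_{n+1}$.
\end{theorem}

\heading{Nondegeneracy}

A tensor representation $R$ is {\em nondegenerate} if $\hat p_R(\omega)=0$ for
every quantum web $\omega$ that $p_R$ annihilates. It is {\em strongly
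nondegenerate} if every finite subset of $T$ lies in a finite $S\subseteq T$ for
which $R|S$ is nondegenerate as a representation of $S$. This implies
nondegeneracy, since a quantum web involves only finitely many types. Two
representations are {\em isomorphic} if they have the same coefficients in
suitable bases; for fixed $V$, this means that they differ by an element of
$\GL(V)$.

\begin{theorem}\label{two}
Every trace is the trace of a nondegenerate tensor representation $R$, which is
unique up to isomorphism. Moreover, there is a finite $U\subseteq T$ such that
$R|S$ is nondegenerate whenever $U\subseteq S\subseteq T$.
\end{theorem}

So every trace comes from a unique strongly nondegenerate representation, which
is Theorem 2 of [8]. It is left open in [8] whether a nondegenerate
representation can fail to be strongly nondegenerate. By Theorem \ref{two}, it
cannot.

We use two classical results. The {\em basis theorem} says that every ideal in a
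polynomial ring in finitely many variables over a field is finitely generated.
The {\em Nullstellensatz} says that a field which is a finitely generated algebra
over a subfield is a finite extension of it; consequently, every proper ideal of
$\F[u_1,\ldots,u_m]$ has a zero in $\F^m$.

Several of the ideas in the proof are borrowed. Adjoining generic vectors and
covectors to obtain a basis is modeled on Deligne [2, \S7]. The correspondence
between joining edges and differentiation is from Schrijver [7]. The deduction of
finite generation from a projection is Hilbert's [5], and the positive integers
in Claim \ref{det} are familiar from Cayley's $\Omega$-process. The computation of
$f(\vl)$ is taken from [8]. All of these steps are proved below.

\section{Pinned diagrams}

This section prepares for the proof in Section \ref{proof}. The definitions above
make sense over any field, and here we work over an arbitrary field $\K$ of
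characteristic 0. Fix $n\in\Z_+$ and a multiplicative function $f:\GG\to\K$.

Add to $T$ new types $x_1,\ldots,x_n$, with one leaving edge and no entering
edge, and $y_1,\ldots,y_n$, with one entering edge and no leaving edge. Call
vertices of these types {\em pins}, and call $x_i$ and $y_i$ {\em opposite}. Let
$\PP$ be the set of {\em pinned diagrams}, that is, diagrams over the enlarged set
of types. Their formal linear combinations form a commutative algebra $\K\PP$
under disjoint union, with unit $\emptyset$.

For a $k,l$-web $W$, $I\in[n]^k$, and $J\in[n]^l$, let $W[I,J]$ arise by turning
each root $r$ into a pin of type $x_{I_r}$ and each sink $s$ into a pin of type
$y_{J_s}$. Every pinned diagram has this form. Let $N_\K\subseteq\K\PP$ be the
span of all $\omega[I,J]$ such that $f$ annihilates $\omega$. We note:
\begin{equation}\label{attach}
\parbox{0.85\textwidth}{Let $f$ annihilate $\omega$, and let $\omega'$ arise by
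adding a disjoint web and joining some sinks to roots, in the same way in each
term of $\omega$. Then $f$ annihilates $\omega'$.}
\end{equation}
Indeed, each $\omega'\cdot X$ equals $\omega\cdot X'$ for some web $X'$. In
particular, $N_\K$ is an ideal.

For $G,H\in\PP$, consider the injections $\mu$ that send each pin of $G$ to a pin
of $H$ of the opposite type. Given $\mu$, take the disjoint union of $G$ and $H$
and join each pin $v$ of $G$ to $\mu(v)$. Let $\partial_GH$ be the sum over $\mu$
of the resulting pinned diagrams. Extend $f$ by 0 to diagrams having a pin, and
define a bilinear form on $\K\PP$ by
\[
\langle G,H\rangle:=f(\partial_GH).
\]

\begin{proposition}\label{radical}
An element of $\K\PP$ belongs to $N_\K$ if and only if it is orthogonal to all
pinned diagrams.
\end{proposition}

\begin{proof}
Let $\omega$ be a quantum $k,l$-web, and let $\Sigma\subseteq S_k\times S_l$ be
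the group of those relabelings of roots and sinks that preserve $(I,J)$. Then
$\omega[I,J]$ is orthogonal to each pinned diagram that is not of the form
$X[J,I]$, while
\begin{equation}\label{pair}
\langle\omega[I,J],X[J,I]\rangle=\sum_{\sigma\in\Sigma}f(\sigma\omega\cdot X).
\end{equation}
This gives necessity. Conversely, let $\gamma$ be orthogonal to $\PP$. Group its
terms by the multiset of their pin types. Each group is again orthogonal to
$\PP$, so we may assume $\gamma=\omega[I,J]$. Averaging $\omega$ over $\Sigma$ does
not change $\gamma$, so we may also assume that $\omega$ is $\Sigma$-invariant.
Then $f$ annihilates $\omega$, by \eqref{pair}.
\end{proof}

Now let $R$ be any tensor representation on $\K^n$. Let $\K[x,y]$ be the
polynomial ring in the variables $x_{i,c},y_{i,c}$ ($i,c\in[n]$), and interpret
$x_i$ as the vector $(x_{i,c})_c$ and $y_i$ as the covector $(y_{i,c})_c$. This
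gives an algebra homomorphism $q_R:\K\PP\to\K[x,y]$, with
\[
q_R(W[I,J]):=\hat p_R(W)(x_{I_1},\ldots,x_{I_k},y_{J_1},\ldots,y_{J_l}).
\]
Thus $q_R(G)$ is the sum \eqref{state} over all colorings of $G$, where a pin of
type $x_i$ or $y_i$ whose edge has color $c$ contributes a factor $x_{i,c}$ or
$y_{i,c}$. It is homogeneous, of degree equal to the number of pins.

For $g\in\K[x,y]$, let $\partial_g$ be the differential operator obtained from $g$
by substituting $\partial/\partial y_{i,c}$ for $x_{i,c}$ and
$\partial/\partial x_{i,c}$ for $y_{i,c}$. Then
\begin{equation}\label{leibniz}
q_R(\partial_GH)=\partial_{q_R(G)}\,q_R(H).
\end{equation}
To see this, fix colorings of $G$ and $H$ on the right-hand side. By the product
rule, the derivatives coming from the pins of $G$ are distributed over distinct
pins of $H$. A term survives precisely if matched pins have opposite types and
equally colored edges. These terms correspond to the pairs consisting of an
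injection $\mu$ and a coloring of the diagram obtained from $\mu$.

Let $(g,h)$ be the constant term of $\partial_gh$. This is a symmetric bilinear
form, in which the monomial $x^\alpha y^\beta$ pairs only with $x^\beta y^\alpha$,
with value $\alpha!\,\beta!$. By \eqref{leibniz},
\begin{equation}\label{forms}
(q_R(G),q_R(H))=p_R(\partial_GH),
\end{equation}
where $p_R$, like $f$, is extended by 0.

\begin{proposition}\label{summand}
Let $R$ be a nondegenerate tensor representation on $\K^n$ with trace $f$, and let
$B:=q_R(\K\PP)$. Then:
\begin{itemize}
\item[\rm(i)] $\Ker q_R=N_\K$, and the form $(\cdot,\cdot)$ is nondegenerate on $B$;
\item[\rm(ii)] $B$ is generated as a $\K$-algebra by finitely many $q_R(G)$ with
$G\in\PP$;
\item[\rm(iii)] every proper ideal of $B$ generates a proper ideal of $\K[x,y]$.
\end{itemize}
\end{proposition}

\begin{proof}
If $q_R(\gamma)$ is orthogonal to $B$, then $\gamma\in N_\K$, by \eqref{forms} and
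Proposition \ref{radical}. If $\gamma\in N_\K$, then $q_R(\gamma)=0$, as $R$ is
nondegenerate. This proves (i).

The algebra $B$ is graded, and the homogeneous components of $\K[x,y]$ are
finite-dimensional and mutually orthogonal. So (i) gives
$\K[x,y]=B\oplus B^\perp$, and the projection $\rho$ onto $B$ preserves degrees.
For $g,h\in B$ we have $\partial_gh\in B$ by \eqref{leibniz}, and hence
$(gu,h)=(u,\partial_gh)=0$ for all $u\in B^\perp$. So $gB^\perp\subseteq B^\perp$,
and therefore
\begin{equation}\label{rho}
\rho(gu)=g\rho(u)\quad\text{for all $g\in B$ and $u\in\K[x,y]$.}
\end{equation}

By the basis theorem, the ideal of $\K[x,y]$ generated by the $q_R(G)$ of positive
degree is generated by finitely many of them, say $g_1,\ldots,g_m$. A homogeneous
$g\in B$ of positive degree can then be written as $\sum_ig_iu_i$, with each $u_i$
homogeneous of lower degree than $g$. By \eqref{rho}, $g=\sum_ig_i\rho(u_i)$.
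Induction on the degree gives $B=\K[g_1,\ldots,g_m]$, proving (ii).

Finally, if $1=\sum_ih_iu_i$ with the $h_i$ in an ideal of $B$ and
$u_i\in\K[x,y]$, then $1=\sum_ih_i\rho(u_i)$ lies in that ideal. This proves (iii).
\end{proof}

\section{Proof of Theorems \ref{one} and \ref{two}}\label{proof}

I. Necessity in Theorem \ref{one} is immediate. Any trace $p_R$ is multiplicative.
If $\dim V\leq n$, then $\hat p_R(\Delta_{n+1})$ vanishes, being alternating in
$n+1$ vectors of $V$. So $p_R$ annihilates $\Delta_{n+1}$, by \eqref{glue}.

\medskip\noindent
II. Let $f:\GG\to\F$ be multiplicative and annihilate $\Delta_{n+1}$. We construct
a nondegenerate representation with trace $f$, at first over an extension field of
$\F$.

Decreasing $n$ if necessary, we may assume that $f$ does not annihilate $\Delta_n$
(it does not annihilate $\Delta_0=\emptyset$). Joining sink $n+1$ to root $n+1$ in
$\Delta_{n+1}$ gives $(\vl-n)\Delta_n$. By \eqref{attach} and multiplicativity, it
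follows that $f(\vl)=n$.

We use pins for this $n$. Let $z_{i,j}\in\PP$ be a single edge from an $x_i$-pin to
a $y_j$-pin, and let
\[
D:=\det(z_{i,j})_{i,j=1}^n\in\F\PP .
\]

\begin{claim}\label{det}
No power of $D$ belongs to $N_\F$.
\end{claim}

\begin{proof}
Let $O$ be the $n$-dimensional representation in which all tensors are 0. Then
$q_O(z_{i,j})=\sum_cx_{i,c}y_{j,c}$, so $q_O(D)=\det(x_{i,c})\det(y_{j,c})$. The
terms of $\partial_{D^m}D^m$ consist of vertexless loops only, and on these $f$
agrees with $p_O$. Write $\det(x_{i,c})^m=\sum_\alpha\lambda_\alpha x^\alpha$, with
integers $\lambda_\alpha$ that are not all 0. By \eqref{forms},
\[
\langle D^m,D^m\rangle=(q_O(D)^m,q_O(D)^m)
=\Big(\sum_\alpha\alpha!\,\lambda_\alpha^2\Big)^2\neq0 .
\]
So $D^m\notin N_\F$, by Proposition \ref{radical}.
\end{proof}

Hence the ring $(\F\PP/N_\F)[D^{-1}]$ is nonzero. Let $\K$ be its quotient by a
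maximal ideal. This is a field containing $\F$. Being annihilated by $f$ is a
system of linear conditions with coefficients in $\F$, so
$N_\K=\K\otimes_\F N_\F$. Therefore the natural map $\F\PP\to\K$ extends to a
$\K$-algebra homomorphism $\varphi:\K\PP\to\K$ with $\varphi(N_\K)=0$ and
$\varphi(D)\neq0$.

Let $C$ be the inverse of the matrix $(\varphi(z_{i,j}))$. Replace every pin of
type $y_j$, for each $j$, by $\sum_hC_{h,j}y_h$, and expand multilinearly. This
defines an algebra endomorphism of $\K\PP$. It maps $N_\K$ into itself, as it sends
$\omega[I,J]$ to a linear combination of the $\omega[I,J']$. Composing it with
$\varphi$, we obtain a $\K$-algebra homomorphism $\psi:\K\PP\to\K$ with
\begin{equation}\label{normal}
\psi(N_\K)=0\quad\text{and}\quad\psi(z_{i,j})=\delta_{i,j}\ \text{ for }i,j\in[n].
\end{equation}
The next claim is Cramer's rule in terms of diagrams.

\begin{claim}\label{cut}
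Let $e$ be an edge of $G\in\PP$. Let $G_i$ arise by cutting $e$, so that its first
half ends in a new $y_i$-pin and its second half starts in a new $x_i$-pin. Then
$\psi(G)=\sum_{i=1}^n\psi(G_i)$.
\end{claim}

\begin{proof}
For $\pi\in S_{n+1}$, cut $e$, and join its first half to root $n+1$ and its second
half to sink $n+1$ of $L_\pi$. For each $h\in[n]$, turn root $h$ into an $x_h$-pin
and sink $h$ into a $y_h$-pin. Call the result $G^\pi$. By \eqref{attach},
$\sum_\pi\sgn(\pi)G^\pi\in N_\K$, so $\sum_\pi\sgn(\pi)\psi(G^\pi)=0$.

If $\pi(h)\notin\{h,n+1\}$ for some $h\in[n]$, then $G^\pi$ has a component
$z_{h,\pi(h)}$, and $\psi(G^\pi)=0$ by \eqref{normal}. The remaining permutations
are the identity, which contributes $\psi(G)$, and the transpositions $(i,n+1)$,
which contribute $-\psi(G_i)$.
\end{proof}

For $t\in T$, let $W_t$ be the web with one typed vertex, of type $t$, whose
entering edges come from the roots and whose leaving edges go to the sinks, in
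order. Define a tensor representation $R$ on $\K^n$ by
\[
R(t)_I^J:=\psi(W_t[I,J]).
\]
Given a web $W$, apply Claim \ref{cut} once to each edge of $W[I,J]$. This yields a
sum over all $\kappa:E(W)\to[n]$. The diagram belonging to $\kappa$ has the
following components:
\begin{itemize}
\item $W_{\tau(v)}[\kappa(\din(v)),\kappa(\dout(v))]$ for each typed vertex $v$ of $W$;
\item $z_{I_r,\kappa(e)}$ for each root $r$, and $z_{\kappa(e),J_s}$ for each sink
$s$, where $e$ is the edge at that root or sink;
\item $z_{\kappa(e),\kappa(e)}$ for each vertexless loop $e$.
\end{itemize}
So \eqref{state} and \eqref{normal} give
\[
\psi(W[I,J])=\hat p_R(W)_I^J .
\]
Hence $\hat p_R(\omega)=0$ whenever $f$ annihilates $\omega$. As $f$ is
multiplicative, this applies to $\omega=G-f(G)\emptyset$ for each $G\in\GG$. So
$p_R=f$, and $R$ is nondegenerate.

\medskip\noindent
III. We show that $\K=\F$. By Proposition \ref{summand}(i) and (ii), applied to $R$,
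the $\K$-algebra $\K\PP/N_\K=\K\otimes_\F(\F\PP/N_\F)$ is generated by finitely many
pinned diagrams. The $\F$-subalgebra of $\F\PP/N_\F$ that they generate becomes
everything after tensoring with $\K$, so it equals $\F\PP/N_\F$. Hence the field
$\K$, a quotient of $(\F\PP/N_\F)[D^{-1}]$, is a finitely generated $\F$-algebra.
By the Nullstellensatz, $\K=\F$.

This proves Theorem \ref{one} and, together with I, the existence in Theorem
\ref{two}.

\medskip\noindent
IV. To finish Theorem \ref{two}, let $R$ and $R'$ be nondegenerate representations
with the same trace $f$. Both have dimension $n:=f(\vl)$, so we may take both on
$\F^n$, with standard basis $b=(b_1,\ldots,b_n)$. Let $B:=q_R(\F\PP)$.

By Proposition \ref{summand}(i), $q_R$ and $q_{R'}$ have the same kernel. So
$q_R(\gamma)\mapsto q_{R'}(\gamma)(b,b^*)$ is a well-defined algebra homomorphism
$B\to\F$. By Proposition \ref{summand}(iii) and the Nullstellensatz, the
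polynomials in its kernel have a common zero, consisting of vectors
$\xi_1,\ldots,\xi_n$ and covectors $\eta_1,\ldots,\eta_n$. Thus
\[
q_R(G)(\xi,\eta)=q_{R'}(G)(b,b^*)\quad\text{for all }G\in\PP .
\]
For $G=z_{i,j}$ this reads $\eta_j(\xi_i)=\delta_{i,j}$, so $\xi$ is a basis with
dual basis $\eta$. For $G=W_t[I,J]$ it says that $R(t)$ has the same coefficients
in the basis $\xi$ as $R'(t)$ has in the basis $b$. So $R$ and $R'$ are isomorphic.

Finally, let $U$ be the finite set of types in $T$ that occur in the generators
given by Proposition \ref{summand}(ii). Then $B$ is spanned by the $q_R(H)$, where
$H$ has only pins and vertices with types in $U$. Let $U\subseteq S\subseteq T$,
and let $\omega$ be a quantum web over $S$ that is annihilated by $p_{R|S}$. By
Proposition \ref{radical}, applied to the set of types $S$, each $\omega[I,J]$ is
orthogonal to all these $H$. So $q_R(\omega[I,J])$ is orthogonal to $B$ by
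\eqref{forms}, and is therefore 0 by Proposition \ref{summand}(i). Evaluating at
$(b,b^*)$ gives $\hat p_R(\omega)_I^J=0$ for all $I,J$. Hence $R|S$ is
nondegenerate. \qed

\section{Final remarks}

For finite $T$, Theorem \ref{one} follows from parts I and II alone, without
Proposition \ref{summand}. The coefficients of the representation $R$ found in II
then generate a finitely generated $\F$-algebra. By the Nullstellensatz, this
algebra has an $\F$-algebra homomorphism to $\F$, which carries $R$ to a
representation over $\F$ with trace $f$.

Parts II and III use that $\F$ is algebraically closed only in the last step. So
over any field $\F$ of characteristic 0, and for any $T$, a multiplicative function
that annihilates $\Delta_{n+1}$ is the trace of a nondegenerate representation of
dimension at most $n$ over a finite extension of $\F$.

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] J.-Y. Cai, B. Young, Vanishing signatures, orbit closure, and the
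converse of the Holant theorem, 2025, arXiv:2509.10991.

\item[{[2]}] P. Deligne, Cat\'egories tannakiennes, in: {\em The Grothendieck
Festschrift, Volume II}, Birkh\"auser, Boston, 1990, pp. 111--195.

\item[{[3]}] H. Derksen, V. Makam, Invariant theory and wheeled PROPs, 2019,
arXiv:1909.00443.

\item[{[4]}] J. Draisma, D. Gijswijt, L. Lov\'asz, G. Regts, A. Schrijver,
Characterizing partition functions of the vertex model, {\em Journal of Algebra}
350 (2012) 197--206.

\item[{[5]}] D. Hilbert, \"Uber die Theorie der algebraischen Formen,
{\em Mathematische Annalen} 36 (1890) 473--534.

\item[{[6]}] E. Meir, Interpolations of monoidal categories and algebraic
structures by invariant theory, 2021, arXiv:2105.04622.

\item[{[7]}] A. Schrijver, Graph invariants in the edge model, in: {\em Building
Bridges: Between Mathematics and Computer Science}, Springer, Berlin, 2008,
pp. 487--498.

\item[{[8]}] A. Schrijver, On traces of tensor representations of diagrams,
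{\em Linear Algebra and Its Applications} 476 (2015) 28--41, arXiv:1501.04945.

\item[{[9]}] B. Szegedy, Edge coloring models and reflection positivity,
{\em Journal of the American Mathematical Society} 20 (2007) 969--988.

\item[{[10]}] W. Whistler, Mixed partition functions are exactly the graph
parameters of exponentially bounded edge-connection rank, 2026, arXiv:2607.27198.
\end{itemize}
}

\end{document}
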